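# On the Undoing of Quantum Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** For particles in a periodic box, the evolution operator determines the time-integrated spatial variance of the potential, and no further evolution can lower this number. We deduce Englert's Humpty-Dumpty conjecture for bounded forces: once a position-dependent potential has acted, a generic statistical operator cannot be restored exactly.

One of the conclusions of Englert's essay *On Quantum Theory* [1] is that quantum evolution is irreversible. The essay supports this with an estimate of the precision needed to reunite Stern–Gerlach beams [2], and with a conjecture: for generic states and Hamilton operators, no physical second evolution undoes the first. We turn this conclusion into theorems. The essay's interpretive claims are not our subject.

The conjecture is not obvious, since much that is known points the other way. Mielnik reversed free motion with quadratic kicks [3,4]. Under suitable conditions, statistical operators can be steered approximately [5], and wave functions even in arbitrarily short times [6]. On a ring, Nersesyan recently steered any sufficiently regular wave function *exactly* to any other [7]. The standard negative result [8] says that the states reachable with fixed bounded control operators form a small set, but not that this set misses the state one started from.

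We therefore ask:

- Does the evolution operator keep a record that cannot be erased?
- Which evolutions can be undone for a generic state?
- Do Lorentz forces help? Does unlimited space?
- What does an approximate undoing cost?

## 1 The problem, the rules, the results

### 1.1 Admissible evolutions, generic states

In the Humpty-Dumpty problem one is given $\rho$ and a Hamilton operator $H_1(t)$ for $0<t<T$. One seeks $H_2(t)$ for $T<t<\widetilde T$ such that the total evolution operator $U$ commutes with $\rho$. The rules in [1] demand physical interactions and forbid over-idealizations. We make them precise as follows.

Put $\hbar=1$ and absorb the masses into the coordinates. Distinguishable particles in a periodic box then have a flat $d$-dimensional torus as configuration space, with momenta $n$ in a lattice $\Gamma$. Spins and other internal variables supply a factor $\mathbb C^r$. We take

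$$H(t)=\tfrac12p^2+V(x,t),\qquad V(x,t)=\sum_{q\in\Gamma}V_q(t)\,e^{iq\cdot x},\tag{1}$$

with a hermitian $r\times r$ matrix $V$. This covers external potentials, interactions between the particles, and the coupling of magnetic moments to inhomogeneous fields.

Let $M(t)$ be the sum of the supremum and the Lipschitz constant of $V(\cdot,t)$. We call $V$ *admissible* if it is measurable and $\int M^2dt<\infty$. On a ring ($d=1$) we admit more, and let $M(t)$ be the Sobolev $H^1$ norm. No smallness or continuity in time is assumed. The requirement $H>0$ of [1] is met by adding a function of $t$, which changes only a phase.

Let $K=\max\{1,|p|\}$. For $s\ge0$, the statistical operators with finite trace norm $\|K^s\rho K^s\|_1$ form a complete metric space. So do those for which all these norms are finite. A set of states is *generic* if it meets each of these spaces in a countable intersection of dense open sets. Genericity is thus meaningful also among states of finite energy, or with all momentum moments finite.

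### 1.2 Two theorems

With $\|\cdot\|_2$ the Hilbert–Schmidt norm, define

$$S=\int dt\sum_{q\ne0}\|V_q(t)\|_2^2 .\tag{2}$$

This is the time integral of the spatial variance of $V$. It is positive, for instance, for any Stern–Gerlach field.

**Theorem 1.** *Two admissible evolutions, of whatever durations, whose evolution operators agree up to a phase have the same $S$. Thus $S$ is a function of the evolution operator, with*

$$S(U)\ge0,\qquad S(U_2U_1)=S(U_2)+S(U_1),$$

*and $S(U)=0$ if $U$ is a multiple of the identity. In particular, an evolution with $S>0$ has no admissible inverse.*

**Theorem 2.** *There is a generic set $\mathcal G$ of statistical operators, independent of the potentials, with the following property. For $\rho\in\mathcal G$ and admissible $H_1$, the Humpty-Dumpty problem has an admissible solution if and only if*

*(a) the potential in $H_1$ is independent of $x$ for almost all $t$, and*

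*(b) free motion revives exactly: $e^{-i\tau p^2/2}=1$ for some $\tau>0$.*

This is more than the conjecture asks for, because $H_1$ need not be generic. Theorems 3 and 4 treat vector potentials and infinite space.

Theorem 1 has ancestors. For a static potential on a ring, the variance appears in the $n^{-2}$ term of the eigenvalue asymptotics. On tori, the reduction to one-dimensional directional potentials is due to Eskin, Ralston, and Trubowitz [9], and Eskin treated static vector potentials [10]. Expansions of Bloch solutions for smooth, time-periodic potentials on a ring belong to the theory of the Kadomtsev–Petviashvili equation [11]. For such potentials, Treschev [12] determines the evolution operator up to a remainder that is $O(n^{-2})$ on the diagonal, which is the order at which $S$ appears. A classical relative is the rigidity theorem of Bialy and Polterovich [13]. We know of no earlier statement of Theorem 1 or proof of the conjecture.

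## 2 A particle on a ring

### 2.1 Reading $S$ off the evolution operator

Let $\Gamma=\mathbb Z$, let $P=P_N$ project on $|n|\le N$, and put $Q=1-P$. For an evolution $U$ of duration $T$, define

$$D_N=\det(PUP),\qquad \alpha_N=\arg\frac{D_N\,D_{N+2}^6\,D_{N+4}}{D_{N+1}^4\,D_{N+3}^4}\in(-\pi,\pi].\tag{3}$$

Here $D_N$ is the familiar amplitude for a filled Fermi sea to remain filled, used only as a tool. Note that $\alpha_N$ ignores any phase of $D_N$ that is a polynomial in $N$ of degree at most three.

Fix a smooth real function $g$, compactly supported in $(1,2)$, with $24\int g(y)y^{-5}dy=1$.

**Lemma 1.** *For large $N$, $PUP$ has an inverse of norm at most 2 on the range of $P$, and $\alpha_N\to0$. Moreover,*

$$S=\lim_{R\to\infty}R^4\sum_N g(N/R)\,\alpha_N .\tag{4}$$

### 2.2 Proof of Lemma 1

Constants $C$ do not depend on $N$, $R$, or $t$.

**First**, we remove the trivial motion. Let $u(t)$ be the $r\times r$ evolution generated by $V_0(t)$, and write $U(t)=u(t)e^{-itp^2/2}W(t)$. The two prefactors multiply $D_N$ by a phase that is cubic in $N$. Replacing $V$ by $u^\dagger(V-V_0)u$ does not change $S$. So we may assume $V_0=0$ and

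$$i\dot W=vW,\qquad \langle n+k|v(t)|n\rangle=V_k(t)e^{it\Omega_{nk}},\qquad \Omega_{nk}=k\bigl(n+\tfrac k2\bigr).$$

**Second**, we show that little probability crosses the boundary $|n|=N$. Put $X(t)=\int_0^tQvP\,ds$. Its matrix elements belong to the pairs $(n,k)$ with

$$|n|\le N<|n+k| .\tag{5}$$

Cut $[0,t]$ into intervals of length at most $2\pi$ and use Bessel's inequality on each. For $k\neq0$, this gives

$$\sum_n\Bigl\|\int_0^tV_k(s)e^{is\Omega_{nk}}ds\Bigr\|_2^2\le(T+2\pi)\int_0^T\|V_k\|_2^2\,ds .$$

A given pair obeys (5) for at most $|k|$ values of $N$. Since $\sum_k k^2\|V_k\|_2^2\le CM^2$, we obtain the first of the statements

$$\sum_N\|X(t)\|_2^2\le C,\qquad \sup_t\|X(t)\|_2\to0\quad(N\to\infty).\tag{6}$$

For given $N$ and $k$, at most $|k|$ values of $n$ obey (5), so $\|QvP\|_2\le CM(t)$. The functions $X(t)$ are therefore equicontinuous, and the second statement follows from the first.

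Let $W_P=PWP$ and $W_Q=QWP$. An integration by parts yields

$$iW_Q(t)=X(t)W_P(t)+\int_0^t\bigl(QvQ\,W_Q-X\dot W_P\bigr)ds .$$

Both $\|v\|$ and $\|\dot W_P\|$ are at most $CM(t)$, so Gronwall's inequality gives

$$\|W_Q(t)\|_2\le\|X(t)\|_2+C\Bigl(\int_0^T\|X\|_2^2\,ds\Bigr)^{1/2}.$$

Hence $W_Q$ also obeys (6). Because $W_P^\dagger W_P=P-W_Q^\dagger W_Q$, we have $\|W_P^{-1}\|\le2$ for all $t$ once $N$ is large. For these $N$, the operator $Z=W_QW_P^{-1}$ obeys (6), and $\|Z\|\le1$.

**Third**, we evaluate the determinant. As $\operatorname{tr}PvP=0$,

$$\frac{d}{dt}\log\det W_P=-i\operatorname{tr}(PvQ\,Z),$$

$$i\dot Z=QvP+QvQ\,Z-Z\,PvP-Z\,PvQ\,Z .$$

Put $Y(t)=\int_t^TPvQ\,ds=X(T)^\dagger-X(t)^\dagger$. Since $Y(T)=0$ and $Z(0)=0$, integration by parts gives

$$\log\det W_P(T)=-\int_0^T\operatorname{tr}(Y\,i\dot Z)\,dt=-\int_0^T\operatorname{tr}(Y\,QvP)\,dt+\epsilon_N,\tag{7}$$

where $|\epsilon_N|\le C\int M\|Y\|_2\|Z\|_2\,dt$. By (6) and the Cauchy–Schwarz inequality, $\sum_N|\epsilon_N|<\infty$. The main term also tends to zero, by (6). Thus

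$$\Theta_N=\operatorname{Im}\log\det W_P(T)\to0 ,$$

and, for large $N$, $\alpha_N$ is the fourth forward difference of $\Theta_N$.

Extend $V$ by zero outside $[0,T]$ and set

$$c_k(\tau)=\int\operatorname{tr}\bigl(V_k(s+\tau)^\dagger V_k(s)\bigr)ds,\qquad\gamma_k=\operatorname{Re}c_k .$$

These functions are continuous and vanish for $\tau>T$. They satisfy $c_{-k}=\overline{c_k}$ and $|\gamma_k|\le\gamma_k(0)$, and

$$S=2\sum_{k>0}\gamma_k(0),\qquad\sum_{k>0}k^2\gamma_k(0)<\infty .$$

The main term of (7) is $-\sum\int_0^\infty c_k(\tau)e^{-i\tau\Omega_{nk}}d\tau$, summed over the pairs (5). Combining $(n,k)$ with $(-n,-k)$ and writing $n=N-\ell$, we find

$$\Theta_N=2\sum_{k>0}\sum_{\ell=0}^{\min\{k-1,\,2N\}}\int_0^\infty\gamma_k(\tau)\sin\Bigl(\tau k\bigl(N-\ell+\tfrac k2\bigr)\Bigr)d\tau+\operatorname{Im}\epsilon_N .\tag{8}$$

**Fourth**, we show that $\Theta_N$ equals $S/N$ on average. More precisely, for smooth real $w$ compactly supported in $(1,2)$,

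$$\sum_Nw(N/R)\,\Theta_N\to S\int\frac{w(y)}{y}\,dy\qquad(R\to\infty).\tag{9}$$

The $\epsilon_N$ contribute the tail of a convergent series. Each $k>2R$ contributes $O(R^2)$ terms of size $O(\gamma_k(0))$, and their total is at most $C\sum_{k>2R}k^2\gamma_k(0)\to0$.

For $k\le2R$, the index $\ell$ runs from $0$ to $k-1$. With $\hat w(z)=\int w(y)e^{iyz}dy$, Poisson summation turns the $(k,\ell)$ term into

$$J_{k\ell}=2\operatorname{Im}\int_0^T\gamma_k(\tau)\,e^{i\tau k(k/2-\ell)}\sum_{\mu\in\mathbb Z}R\,\hat w\bigl(R(k\tau-2\pi\mu)\bigr)\,d\tau .$$

The sum over $\mu$ is periodic in $k\tau$, and its absolute integral over a period is at most $\int|\hat w|$. Hence $|J_{k\ell}|\le C\gamma_k(0)$, uniformly in $k$, $\ell$, and $R$.

For fixed $k$ and $\ell$, the sum over $\mu$ concentrates at the points $\tau=2\pi\mu/k$. Each peak with $\mu>0$ contributes nothing in the limit, because $\gamma_k$ is continuous and $\int_{\mathbb R}\hat w=2\pi w(0)=0$. Only half of the peak at $\tau=0$ lies in the domain of integration, and

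$$\operatorname{Im}\int_0^\infty\hat w(z)\,dz=\int\frac{w(y)}y\,dy .$$

Therefore $J_{k\ell}\to(2/k)\gamma_k(0)\int w(y)y^{-1}dy$. As $\sum_kk\gamma_k(0)<\infty$, we may sum over $\ell$ and $k$ by dominated convergence. This proves (9).

**Fifth**, four summations by parts give

$$R^4\sum_Ng(N/R)\,\alpha_N=\sum_Ng''''(N/R)\,\Theta_N+o(1).$$

The error consists of $O(R)$ terms of size $O(|\Theta_N|/R)$. Now (9) with $w=g''''$ gives (4), since $\int g''''y^{-1}dy=24\int gy^{-5}dy=1$. ∎

## 3 Many particles

At high speed, the system sees only the average of the potential along its direction of motion. This reduces the torus to rings. We need an averaging lemma of a standard kind.

**Lemma 2.** *Let $i\dot W_j=v_jW_j$ and $W_j(0)=1$ for $j=1,2,\dots,\infty$, with self-adjoint $v_j(t)$ whose norms have a common integrable bound. If $G_j(t)=\int_0^t(v_j-v_\infty)\,ds$ tends strongly to zero for each $t$, then $W_j(T)\to W_\infty(T)$ strongly.*

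*Proof.* Differentiate $W_j^\dagger W_\infty$ and integrate by parts:

$$\bigl(W_j^\dagger W_\infty\bigr)(T)-1=i\bigl(W_j^\dagger G_jW_\infty\bigr)(T)+\int_0^TW_j^\dagger\,(v_jG_j-G_jv_\infty)\,W_\infty\,dt .\tag{10}$$

When this is applied to a fixed vector, $G_j$ always acts on vectors that do not depend on $j$. Dominated convergence finishes the proof. ∎

For any unit vector $\omega$, Dirichlet's approximation theorem provides numbers $\tau_j$ and lattice points $m_j\in\Gamma$ with

$$2j\le\tau_j\le Cj^{d+1},\qquad|m_j-\tau_j\omega|\le1/j .\tag{11}$$

*Proof of Theorem 1.* Call $k\in\Gamma$ primitive if it generates all lattice points on its line. Let $S_k$ be the part of (2) with $q$ on that line, so that $S$ is the sum of the $S_k$ over all lines.

For $d\ge2$, choose $\omega\perp k$ such that $q\cdot\omega\ne0$ for every $q\in\Gamma$ not parallel to $k$. This excludes only countably many proper subspaces of $k^\perp$. By (11), $k\cdot m_j\to0$, whereas $|q\cdot m_j|\to\infty$ for those $q$. For $d=1$, take $m_j=0$.

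Write $e^{-im_j\cdot x}U(t)e^{im_j\cdot x}=e^{-it(p+m_j)^2/2}W_j(t)$. The generator of $W_j$ has the matrix elements

$$\langle n+q|v_j(t)|n\rangle=V_q(t)\,e^{it(q\cdot n+q^2/2+q\cdot m_j)} .$$

Let $v_\infty$ be obtained by keeping only $q\in\mathbb Zk$ and dropping $q\cdot m_j$. It belongs to the potential $V^{(k)}=\sum_\nu V_{\nu k}e^{i\nu k\cdot x}$. This is an average of translates of $V$, and hence an admissible function of the angle $k\cdot x$.

Each matrix element of $G_j(t)$ tends to zero, by the Riemann–Lebesgue lemma or by continuity. Its squared norm is at most $4T\int\|V_q\|_2^2dt$, which is summable over $q$. So $G_j(t)\to0$ on plane waves, and Lemma 2 applies.

On the momenta $\nu k$, the limit $W_\infty$ describes a ring with kinetic energy $\frac12k^2\nu^2$. Rescaling time by $k^2$ brings this to the form of Sec. 2 and turns $S_k$ into $S_k/k^2$.

Let $\alpha_N^{(j)}$ be defined by (3), with $P$ projecting on the momenta $m_j+\nu k$, $|\nu|\le N$. The free phase $\sum_\nu(m_j+\nu k)^2$ is cubic in $N$ and drops out. For each large $N$, therefore, $\alpha_N^{(j)}$ converges to the $\alpha_N$ of the ring, and

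$$S_k=k^2\lim_{R\to\infty}R^4\sum_Ng(N/R)\lim_{j\to\infty}\alpha_N^{(j)} .\tag{12}$$

The right-hand side involves only $U$. It is insensitive to an over-all phase and vanishes for $U=1$. Additivity is evident from (2). ∎

## 4 Generic statistical operators

### 4.1 What commutes with a generic state

Restoring one $\rho$ is easier than inverting $U$. We show that, for generic $\rho$, it still forces $U$ to be almost trivial on the momenta that enter (12).

Fix an eigenbasis $e_a$ of $K$, with eigenvalues $\kappa(e_a)$. Let $F_j$ project on the shell $j\le K\le j^{d+2}$; its dimension grows polynomially in $j$. Call a unitary $U$ *tame* if $KUK^{-1}$ and $KU^\dagger K^{-1}$ are bounded. Then

$$|\langle e_a|U|e_b\rangle|\le C_U\min\Bigl\{\frac{\kappa(e_a)}{\kappa(e_b)},\frac{\kappa(e_b)}{\kappa(e_a)}\Bigr\}.\tag{13}$$

Admissible evolutions are tame. Indeed, free motion preserves the $H^1$ norm and multiplication by $V$ has norm at most $CM(t)$ on $H^1$, so the Dyson series converges there.

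**Lemma 3.** *There is a generic set $\mathcal G$ such that every tame unitary $U$ commuting with some $\rho\in\mathcal G$ satisfies*

$$\|(U-\lambda_j)F_j\|\le e^{-j}\quad\text{for infinitely many }j,\tag{14}$$

*with suitable numbers $|\lambda_j|=1$.*

*Proof.* For large $j$, let $u_1,\dots,u_L$ be the basis vectors in the shell, and put $\eta=e^{-3j}$. Choose further, distinct basis vectors $f_1,\dots,f_L$ with $\kappa(u_a)\le\eta\,\kappa(f_b)$ for all $a,b$, and $\kappa(f_b)\le\eta\,\kappa(f_L)$ for $b<L$. The vectors

$$\varphi_a=\frac1{\sqrt2}\Bigl(u_a+\frac1{\sqrt L}\sum_{b=1}^Le^{2\pi iab/L}f_b\Bigr),\qquad a=1,\dots,L,$$

are orthonormal. Let $\mathcal O_j$ consist of the states that have $L$ simple nonzero eigenvalues with unit eigenvectors at distances less than $\eta$ from $\varphi_1,\dots,\varphi_L$. This set is open, by the perturbation theory of isolated simple eigenvalues.

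Each union $\bigcup_{j\ge J}\mathcal O_j$ is dense. To see this, note that the states $\rho_0$ supported on finitely many basis vectors are dense in all our spaces. For large $j$, the $\varphi_a$ are orthogonal to the support of $\rho_0$. With distinct positive weights $c_a$ of unit sum,

$$(1-\delta)\rho_0+\delta\sum_ac_a|\varphi_a\rangle\langle\varphi_a|$$

lies in $\mathcal O_j$ for small $\delta>0$, and tends to $\rho_0$ as $\delta\to0$. So $\mathcal G=\bigcap_J\bigcup_{j\ge J}\mathcal O_j$ is generic.

If $U$ commutes with $\rho\in\mathcal O_j$, it shares the $L$ eigenvectors. Thus $\|(U-z_a)\varphi_a\|\le2\eta$ for some $|z_a|=1$. Taking the components along $u_a$ and along $f_L$, and using (13), we get

$$\langle u_a|U|u_a\rangle=z_a+O(L\eta),\qquad\langle f_L|U|f_L\rangle=z_a+O(L\eta).$$

By the second relation, all $z_a$ agree up to $O(L\eta)$. By the first,

$$\|(U-z_1)u_a\|^2\le2\,|\langle u_a|U|u_a\rangle-z_1|=O(L\eta).$$

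Hence $\|(U-z_1)F_j\|^2=O(L^2\eta)$, which is below $e^{-2j}$ for large $j$. ∎

### 4.2 No way back

*Proof of Theorem 2.* Suppose that the total evolution $U$ commutes with $\rho\in\mathcal G$. Let $j$ run through the values in (14).

For $d\ge2$, (11) shows that any fixed finite set of momenta $m_j+n$ eventually lies in the $j$th shell. The block of $U$ that defines $\alpha^{(j)}_N$ is then $\lambda_j+o(1)$. So $\alpha_N^{(j)}\to0$, and (12) gives $S_k=0$ for all $k$.

For $d=1$, let $k$ generate $\Gamma$ and put $R=\lceil j/|k|\rceil$. For large $j$, the shell contains the momenta $\nu k$ with $R\le|\nu|\le3R$. By unitarity, (14) also bounds $F_j(U-\lambda_j)$. For $R\le N\le3R$, the matrix $P_NUP_N$ therefore differs by $O(e^{-j})$ from $P_{R-1}UP_{R-1}\oplus\lambda_j$. The latter has an inverse of norm at most 2, by Lemma 1. Consequently,

$$D_N=D_{R-1}\,\lambda_j^{2r(N-R+1)}\bigl(1+O(Re^{-j})\bigr).$$

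Then $\alpha_N=O(Re^{-j})$ for $R<N<2R$, and (4) gives $S=0$.

In both cases the contributions of $H_1$ and $H_2$ to (2) vanish separately, which proves (a).

It follows that $U=u\,e^{-i\widetilde Tp^2/2}$ with an $r\times r$ unitary $u$. For fixed $n$, compare (14) at three momenta $m-n$, $m$, $m+n$ of the shell, and let $j\to\infty$. This gives $e^{-i\widetilde Tn^2}=1$, which is (b) with $\tau=2\widetilde T$.

Conversely, if (a) and (b) hold, let $\widetilde T>T$ be a multiple of $\tau$. A constant matrix potential undoes the internal rotation in the meantime, and $U=1$. ∎

## 5 No help from Lorentz forces

Now let both stages have Hamilton operators

$$H=\tfrac12(p-A)^2+V .$$

The real vector field $A(x,t)$ is smooth during each stage and vanishes at its beginning and end. All $x$ derivatives of $V$ are bounded. By the usual energy estimates, the evolution preserves all Sobolev spaces, so it is tame.

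A gauge transformation replaces $A$ by $A-\nabla\chi$ and $V$ by $V+\partial_t\chi$. It leaves $U$ unchanged if $\chi$ vanishes at both ends. We may thus use the Coulomb gauge, $q\cdot A_q=0$.

**Theorem 3.** *If such an evolution restores some $\rho\in\mathcal G$, then in this gauge both $A$ and $V$ are independent of $x$ at almost all times. So no $H_1$ with a magnetic field or a nonuniform force can be undone.*

*Proof.* For $d=1$, the gauge condition already makes $A$ uniform. For $d\geq2$ we establish this in two steps.

**First**, almost every $\omega\in\mathbb R^d$ obeys $|q\cdot\omega|\ge c_\omega|q|^{-d}$ for all $q\ne0$ in $\Gamma$. For such $\omega$, the coefficients $\chi_q=\omega\cdot A_q/(i\omega\cdot q)$ and $\chi_0=0$ define a function that is smooth in $x$. The transformed field $A'=A-\nabla\chi$ satisfies $\omega\cdot A'=\omega\cdot A_0$. The time integral of the spatial mean of $\frac12A'^2$ is a constant, independent of $\omega$, plus

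$$\Phi(\omega)=\frac12\sum_{q\ne0}\frac{q^2}{(\omega\cdot q)^2}\int_0^{\widetilde T}|\omega\cdot A_q|^2dt .$$

Choose $m_j$ by (11) for the direction of $\omega$. Then $m_j\cdot A'=m_j\cdot A_0+O(1/j)$, and

$$e^{-im_j\cdot x}He^{im_j\cdot x}=\tfrac12(p+m_j)^2-m_j\cdot A_0+h+O(1/j),$$

$$h=-\tfrac12(p\cdot A'+A'\cdot p)+\tfrac12A'^2+V+\partial_t\chi .$$

The $O(1/j)$ term is small in operator norm and can be dropped.

We apply (10), with $v_j$ the interaction-picture form of $h$ and $v_\infty$ its momentum-diagonal part. Although $h$ is of first order, the argument goes through on plane waves. The $v_j$ are uniformly bounded from $H^1$ to $L^2$, and $W_\infty$ preserves momentum. Also $G_j(t)|n\rangle\to0$ boundedly in $H^1$, since $|q\cdot m_j|\to\infty$ for all $q\ne0$ and the Fourier coefficients decay rapidly. For each fixed $n$, we obtain

$$\langle m_j+n|U|m_j+n\rangle=e^{i\beta(m_j+n)-i\Phi(\omega)}\,u+o(1),$$

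where $\beta(n)=-\frac12\widetilde Tn^2+n\cdot\int A_0\,dt$ and the unitary matrix $u$ depends on neither $n$ nor $\omega$.

By (14), the left-hand side is $\lambda_j+o(1)$ along a subsequence that does not depend on $\omega$. Second differences in $n$ give $e^{i\widetilde Tn\cdot n'}=1$ for all $n,n'\in\Gamma$. Therefore $e^{i\beta(m_j+n)}=e^{i\beta(m_j)}e^{i\beta(n)}$, and comparison with $n=0$ gives $e^{i\beta}=1$ on $\Gamma$. It follows that $e^{i\Phi(\omega)}$ has one and the same value for almost all $\omega$.

**Second**, suppose that $A_q$ is not identically zero for some $q\ne0$ on the line of a primitive $k$. Write $\omega=y+sk$, with $y$ in the unit ball $B$ of $k^\perp$. Since $A_{\nu k}\perp k$,

$$\Phi(y+sk)=\frac{b(y)}{s^2}+\Phi_{\rm rest}(y+sk).$$

Here $b$ is a nonzero quadratic form, and $\Phi_{\rm rest}$ collects the $q$ off the line.

The components of these $q$ in $k^\perp$ have lengths bounded away from zero. Hence the fourth root of the $q$ term has an integral over $B$ of at most $C|q|^{1/2}(\int|A_q|^2dt)^{1/4}$, uniformly for $|s|\le1$. These bounds are summable, and each term converges almost everywhere as $s\to0$. Thus $\Phi_{\rm rest}(y+sk)$ converges in measure on $B$ to a finite limit.

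By Fubini's theorem, there is a sequence $s\to0$ along which $e^{i\Phi(y+sk)}$ equals the constant for almost all $y$. Along it, $e^{ib(y)/s^2}$ converges in measure to a function of modulus one. But it converges weakly to zero, by the Riemann–Lebesgue lemma, because $b$ maps Lebesgue measure to an absolutely continuous measure. This contradiction shows that $A=A_0(t)$.

**Third**, for any $d$, put $\xi(t)=\int_0^tA_0\,dt'$. Up to a phase, $U=e^{ip\cdot\xi(\widetilde T)}U'$, where $U'$ belongs to the admissible potential $V(x-\xi(t),t)$. The translation multiplies each $D_N$ by a phase linear in $N$ and leaves the norms of the inverse blocks unchanged. The argument of Sec. 4.2 therefore gives $S(U')=0$. ∎

## 6 No return in infinite space

On $\mathbb R^d$ the obstruction is simpler: fast particles do not come back. Take $K=(1+x^2+p^2)^{1/2}$, with the Hermite functions as eigenbasis, and define genericity with this $K$. The proof of Lemma 3 is unchanged.

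**Theorem 4.** *On $\mathbb R^d$, no evolution (1) of positive duration, with $V(\cdot,t)$ bounded and Lipschitz and $\int M^2dt<\infty$, restores any $\rho\in\mathcal G$.*

*Proof.* Free motion and multiplication by $V$ are bounded on the domain of $K$, so the Dyson series again shows that $U$ is tame.

Let $\psi_j$ be the coherent state centered at $x=0$ and $p=(j^2,0,\dots,0)$. In this state, $K^2$ has mean $j^4+O(1)$ and spread $O(j^2)$, so $\|(1-F_j)\psi_j\|\to0$. Then (14) would give $|\langle\psi_j|U|\psi_j\rangle|\to1$ along a subsequence.

Heisenberg's equations show, however, that $U^\dagger x_1U-x_1-\widetilde Tp_1$ is bounded. Hence both $\|(x_1-\widetilde Tj^2)U\psi_j\|$ and $\|x_1\psi_j\|$ are bounded in $j$. This implies $\langle\psi_j|U|\psi_j\rangle=O(j^{-2})$, a contradiction. ∎

## 7 What can be undone

### 7.1 Approximate undoing, and its price

In a periodic box, every admissible evolution can be undone approximately. By Lemma 2, it is a strong limit of evolutions with piecewise constant potentials. Each constant piece has a discrete spectrum, so quantum recurrence [14] approximates its inverse by a forward evolution. The resources needed, however, cannot stay bounded.

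**Corollary.** *Let $\rho\in\mathcal G$, and let $H_1$ have $S>0$. Among all $H_2$ of the form (1) whose duration, potential, and Lipschitz constant obey fixed bounds, $\|U\rho U^\dagger-\rho\|_1$ has a positive infimum.*

*Proof.* Otherwise take a sequence with vanishing error, and extend the potentials by zero to a common time interval. Along a subsequence, the durations converge and the potentials converge weak-* to one that obeys the same bounds.

Each matrix element of $G_j(t)$ then tends to zero. The Lipschitz bound makes the tails of the sums over $q$ uniformly small. By Lemma 2 the evolution operators converge strongly, and the limit restores $\rho$ exactly. This contradicts Theorem 2. ∎

### 7.2 The hypotheses matter

*Kicks.* On the ring of Sec. 2, $e^{-4\pi ip^2/2}=1$, so free flight is undone by waiting. An instantaneous kick $e^{-i\phi(x)}$ is undone by the opposite kick. Any finite succession of flights and kicks is therefore exactly reversible. Kicks have $S=\infty$, and Theorem 1 shows that their reversibility is lost as soon as the pulses have finite duration. This gives a precise meaning to the ban on over-idealizations.

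*Pure states.* Theorem B of [7], in its linear case, joins any two normalized $H^2$ wave functions on a ring exactly. It uses five fixed $H^1$ potentials with square-integrable amplitudes, and these are admissible here. Such pure states can thus be restored, and genericity cannot be dropped from Theorem 2. The states in $\mathcal G$ have infinite rank.

*Traps.* A harmonic oscillator on the whole line returns every state after one period, although forces act. Theorem 1 therefore fails for unbounded confining potentials.

We have not settled whether the conjecture holds for generic $H_1$ when such traps are allowed. Nor have we treated unregularized Coulomb singularities, spin–orbit coupling, the restriction to Bose or Fermi symmetry, or the variant in which an ancilla is used and then discarded. The Corollary gives no rate, and the unavoidable error may be very small.

## 8 Summary

The opening questions have these answers:

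- Yes, in a periodic box the evolution operator records $S$, and further evolution can only add to it.
- For a generic state, an admissible evolution can be undone exactly only if it is force-free and the box has exact revivals.
- No, smoothly switched Lorentz forces do not help, and with bounded potentials neither does unlimited space.
- In the box, approximate undoing is always possible, but when $S>0$ its duration or strength must diverge as the error for a generic state goes to zero.
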